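# Persistence of the electron spin echo in quantum dots with inhomogeneous hyperfine coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an electron spin in a magnetic field $B$, coupled to unpolarized nuclei by the contact hyperfine interaction. We prove that the frozen fluctuation picture of the nuclear field, with suitably dressed nuclear states, holds at all times. The exact evolution operator stays within $C\Delta_B/B$, in root mean square norm, of one describing precession at a static random frequency. Here $\Delta_B$ is the dispersion of the nuclear field, and $C$ is independent of time, of the number of nuclei and of the electron wave function. As a result, the Hahn echo never falls below $1-C(\Delta_B/B)^2$, and this power is optimal. The proof has three parts: (i) each eigenstate is described by a bounded function on a half-plane; (ii) different eigenstates are separated by a quantized amount; and (iii) a flip of the electron spin is usually too weak to bridge this separation.

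## I. Introduction

At low temperature the spin of an electron in a quantum dot (QD) loses its phase mainly through the hyperfine interaction. Merkulov, Efros and Rosen [1] showed that an ensemble first dephases in a time $T_\Delta$, in the frozen fluctuation of the nuclear field. After a time $T_N\sim T_\Delta\sqrt{N_L}$, where $N_L$ is the number of nuclei in the localization volume, the nuclei begin to move in the field of the electron. They argued that a strong external field keeps the fluctuation frozen far beyond $T_N$, so that a spin echo recovers the polarization. Their argument retains only the longitudinal nuclear field.

It was later found that the nuclei keep moving even in strong fields, through flip-flops mediated by the electron, and that this motion dephases the electron [2,3]. Nevertheless, exact diagonalization for up to 13 nuclei showed only an echo loss of order $(\Delta_B/B)^2$ [3]. Shenvi, de Sousa and Whaley attributed this to a hidden approximate symmetry and left its identification open. Their rigorous echo bound [4] requires $B$ to exceed the field of fully polarized nuclei, $\sim\Delta_B\sqrt{N_L}$, and extends only to times $\sim T_\Delta B/\Delta_B$. For a single nuclear species, effective Hamiltonian theories show that the echo removes the leading flip-flop term [5,6]. They agree with numerics for small baths [7], but are firmly controlled only up to $t\sim T_N$ [6]. Bounds based on conservation laws [8] hold at arbitrarily long times, but concern the spin autocorrelation function and not the echo.

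In this paper we prove that the scaling observed in Ref. [3] holds for all times, all numbers of nuclei and all hyperfine constants. We also identify the symmetry: a $\pi$ pulse, up to a small error, only permutes the common eigenspaces of the conserved Gaudin operators. No expansion in time or in $1/N_L$ is used.

The result and its consequences for the echo are stated in section II. Section III describes the eigenstates, and section IV shows that they are separated. In section V we calculate the effect of a pulse and complete the proof. Section VI discusses real QDs. Two estimates are derived in the appendices.

## II. Hyperfine Hamiltonian of the dot. The frozen field approximation

We set $\hbar=1$ and write

$$H=hS_z+\sum_{j=1}^N a_j\,\mathbf S\cdot\mathbf I_j ,\tag{1}$$

where $h=\mu_Bg_eB>0$ and $a_j=v_0A^j|\psi(\mathbf R_j)|^2$ in the notation of Ref. [1]. We assume only that the $a_j$ are real and nonzero. The strength of the external field is measured by

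$$\beta=\frac{h}{\Delta}=\frac{B}{\Delta_B},\qquad \Delta^2=\frac23\sum_jI_j(I_j+1)a_j^2 .\tag{2}$$

Averages over unpolarized spins are normalized traces, $\langle Y\rangle={\rm Tr}\,Y/{\rm Tr}\,1$. The norms $\|Y\|_p=\langle(Y^\dagger Y)^{p/2}\rangle^{1/p}$ obey Hölder's inequality. Throughout, $C$ denotes constants that depend only on the largest nuclear spin, and $C_p$ may also depend on $p$.

Our main result is the following. *There are Hermitian operators $\Omega$ and $\omega$, acting only on the nuclei and commuting with each other and with $\sum_jI_{jz}$, such that for every $t$*

$$\big\|e^{-iHt}-e^{-i(\Omega+\omega S_z)t}\big\|_2\le \frac{C}{\beta}.\tag{3}$$

The operator $\omega$ is the frozen precession frequency.

Consider the Hahn echo, $U=e^{-iH\tau}\sigma_xe^{-iH\tau}$. With $H$ replaced by $\Omega+\omega S_z$ this equals $\sigma_xe^{-2i\Omega\tau}$, so $\|U-\sigma_xe^{-2i\Omega\tau}\|_2\le 2C/\beta$. Let the electron start along any unit vector $\mathbf s$, and put $\sigma_s=\boldsymbol\sigma\cdot\mathbf s$. Its final polarization along the ideal echo direction is

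$$W(2\tau)=\langle\sigma_sU^\dagger\sigma_x\sigma_s\sigma_xU\rangle=1-\tfrac12\|U^\dagger\sigma_x\sigma_s\sigma_xU-\sigma_s\|_2^2 .$$

Therefore

$$W(2\tau)\ge 1-C/\beta^2\quad\text{for all }\tau.\tag{4}$$

The same argument bounds the loss by $C(m+1)^2/\beta^2$ for any $m$ pulses $\sigma_x$ that refocus a static field.

We shall often use Khintchine's inequality for independent, bounded, centered variables:

$$\Big\|\sum_jc_jI_{j\alpha}\Big\|_p\le C_p\Big(\sum_j|c_j|^2\Big)^{1/2},\qquad \alpha=x,y,z.\tag{5}$$

It shows, first, that the powers in Eqs. (3) and (4) cannot be improved. At $\tau=\pi/h$, first order perturbation theory gives $U=\sigma_x[1+2i\sigma_y\sum_ja_jI_{jx}/h]$, and Eq. (5) bounds the remainder by $C/\beta^2$. For $\mathbf s$ along $x$ this gives $1-W=4/\beta^2+O(\beta^{-3})$.

In proving Eq. (3) we may assume that $\beta$ exceeds a large constant, since the left side is at most 2. We may also assume that the $a_j$ are distinct. The operators constructed below are bounded by $2\|H\|_\infty$, so coinciding constants are reached by passing to a convergent subsequence.

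## III. Eigenstates of the electron–nuclear spin system

### A. Conserved operators and an average over rotations

Put $\mathbf I_0=\mathbf S$, $\varepsilon_0=0$, and $\varepsilon_j=-1/a_j$ for $j\ge1$. For complex $u$ define

$$\mathbf L(u)=h\hat{\mathbf z}+\sum_{j=0}^N\frac{\mathbf I_j}{u-\varepsilon_j},\qquad 
\hat T(u)=\mathbf L^2=h^2+\sum_{j=0}^N\left[\frac{I_j(I_j+1)}{(u-\varepsilon_j)^2}+\frac{2H_j}{u-\varepsilon_j}\right].\tag{6}$$

The Hermitian operators $H_j=hI_{jz}+\sum_{i\ne j}\mathbf I_i\cdot\mathbf I_j/(\varepsilon_j-\varepsilon_i)$ commute with each other [9]. They satisfy $H_0=H$ and $\sum_jH_j=hF_z$, where $\mathbf F$ is the total spin. Let $P_n$ be the projectors on their distinct common eigenspaces. The corresponding eigenvalues of $\hat T$, $H$ and $F_z$ are $T_n(u)$, $E_n$ and $M_n$. Unless stated otherwise, the label $n$ has probability $\langle P_n\rangle$.

It is known that the eigenstates are related to the equation [10]

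$$\psi''=T_n(u)\psi .\tag{7}$$

We need this relation in operator form. Consider the average over unit vectors $\mathbf e$,

$$\Phi(u,v)=(u-v)\int\frac{d\mathbf e}{4\pi}\,G_{\mathbf e},\qquad 
G_{\mathbf e}=e^{h(u-v)e_z}\prod_{j=0}^N\left(\frac{u-\varepsilon_j}{v-\varepsilon_j}\right)^{\mathbf e\cdot\mathbf I_j},\tag{8}$$

with the principal branches of $\ln(u-\varepsilon_j)$ and $\ln(v-\varepsilon_j)$. Operators of this kind are the Hecke operators of Etingof, Frenkel and Kazhdan [11]. We derive the properties that we use.

Complete $\mathbf e$ to a right-handed frame $\mathbf e_1,\mathbf e_2,\mathbf e$, and let $L^\pm=\mathbf L(u)\cdot(\mathbf e_1\pm i\mathbf e_2)$. The spin commutation relations give

$$\hat T=(\mathbf e\cdot\mathbf L)^2+\mathbf e\cdot\mathbf L'+L^+L^-,\qquad \partial_uG_{\mathbf e}=(\mathbf e\cdot\mathbf L)G_{\mathbf e},\qquad (\mathbf e_1-i\mathbf e_2)\cdot\nabla_{\mathbf e}G_{\mathbf e}=(u-v)L^-G_{\mathbf e}.$$

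The last relation holds because the derivative of $e^{\lambda\mathbf e\cdot\mathbf I}$ along $\mathbf e_1-i\mathbf e_2$ is $(1-e^{-\lambda})I^-e^{\lambda\mathbf e\cdot\mathbf I}$.

The tangent field $L^+(\mathbf e_1-i\mathbf e_2)=\mathbf L-(\mathbf e\cdot\mathbf L)\mathbf e-i\,\mathbf e\times\mathbf L$ has divergence $-2\,\mathbf e\cdot\mathbf L$ on the sphere. Integration by parts gives $(u-v)\int L^+L^-G_{\mathbf e}\,d\mathbf e=2\int(\mathbf e\cdot\mathbf L)G_{\mathbf e}\,d\mathbf e$, and hence $\partial_u^2\Phi=\hat T(u)\Phi$. Also $\Phi=0$ and $\partial_u\Phi=1$ at $u=v$. Thus $P_n\Phi$ is $P_n$ times the solution of Eq. (7) with these initial values.

The spectral projectors of $\mathbf e\cdot\mathbf I_j$ are polynomials in $\mathbf e$. Doing the integral in Eq. (8), we find that every solution of Eq. (7) is a sum of terms

$$\psi^\pm=e^{\pm hu}R^\pm(u)\prod_j(u-\varepsilon_j)^{-I_j}\tag{9}$$

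with rational $R^\pm$. Each term is itself a solution, since $e^{2hu}$ is not rational. The Wronskian is constant, so there is exactly one solution of each type up to a factor. We can therefore take $R^\pm$ real and normalize $(\psi^+)'\psi^--\psi^+(\psi^-)'=1$.

The rational functions $g^\pm=(\psi^\pm)'/\psi^\pm$ obey $g'+g^2=T_n$, so $g^\pm=\pm(h+M_n/u)+O(u^{-2})$ at infinity. The remaining freedom allows us to set

$$f_n=\psi^+/\psi^-=e^{2hu}u^{2M_n}[1+O(1/u)] .$$

Now let $u=x+iy$ with $y>0$, and let $\theta_j=\arg(u-\varepsilon_j)$. The Hermitian operator

$$\hat\varphi(u)=\frac{\Phi(u,\bar u)}{2i}=y\int\frac{d\mathbf e}{4\pi}\exp\Big(2ihye_z+2i\sum_j\theta_j\,\mathbf e\cdot\mathbf I_j\Big)\tag{10}$$

has the eigenvalues

$$\varphi_n={\rm Im}\,(\psi^+\overline{\psi^-})={\rm Im}\,f_n/|f_n'| .$$

With $\partial=\partial/\partial u$ and $\bar\partial=\partial/\partial\bar u$, these real functions satisfy

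$$\partial^2\varphi_n=T_n\varphi_n,\qquad 4\big(|\partial\varphi_n|^2-\varphi_n\,\partial\bar\partial\varphi_n\big)=1 .\tag{11}$$

On the real axis, away from the $\varepsilon_j$, the exponential in Eq. (10) is $\pm1$. There $\varphi_n=0$ and $\partial_y\varphi_n=\pm1$, with a sign that does not depend on $n$.

### B. Size of the functions $\varphi_n$

Every eigenstate obeys

$$|\varphi_n|\le y,\qquad|\partial\varphi_n|\le1,\qquad|T_n|\,\varphi_n^2\le3/4 .\tag{12}$$

The first inequality follows from Eq. (10).

For the other two, note that $f_n'=(\psi^-)^{-2}$. The critical points of $f_n$ therefore lie among the $\varepsilon_j$, and its critical values are real or infinite. Its only asymptotic values are $0$ and $\infty$. Indeed, a finite nonzero limit along a curve going to infinity would make $2hu+2M_n\ln u$ converge. But if the real part of this expression stays bounded, its imaginary part diverges.

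A branch of the inverse of a meromorphic function extends over any simply connected domain free of critical and asymptotic values [12]. If $\varphi_n(u)\neq0$ and $f=f_n(u)$, then

$$\Psi(\zeta)=f_n^{-1}\!\left(\frac{f-\bar f\zeta}{1-\zeta}\right),\qquad\Psi(0)=u,$$

is therefore univalent in the unit disc. Differentiation gives $|\Psi'(0)|=2|\varphi_n|$ and $|\Psi''(0)/\Psi'(0)|=4|\partial\varphi_n|$. The Schwarzian derivative of $f_n$ is $-2T_n$, so that of $\Psi$ at zero is $2T_n\Psi'(0)^2$.

For any univalent function in the disc, $|\Psi''(0)/\Psi'(0)|\le4$ (Bieberbach), and the Schwarzian at zero is at most 6 in modulus (Kraus and Nehari) [13]. This proves Eq. (12) where $\varphi_n\ne0$, and everywhere by continuity.

For most states $\varphi_n$ is much smaller than $y$. Define

$$w(u)^2=\sum_{j\ge1}|u-\varepsilon_j|^{-2},\qquad w_0(u)^2=w(u)^2+|u|^{-2}.$$

We show in Appendix A that

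$$\|\hat\varphi(u)\|_{5/2}\le\frac{C}{h+w_0(u)} .\tag{13}$$

## IV. Separation of the eigenstates

### A. Comparison of two eigenstates

Eremenko and Gabrielov showed that a real rational function with real critical points is determined by the pattern of curves on which it is real [14]. For $f_n$ these are the curves $\varphi_n=0$. This suggests comparing two eigenspaces $k\ne l$ through

$$K=2\big(\partial\varphi_k\,\bar\partial\varphi_l+\bar\partial\varphi_k\,\partial\varphi_l-\varphi_k\,\partial\bar\partial\varphi_l-\varphi_l\,\partial\bar\partial\varphi_k\big).\tag{14}$$

For $k=l$ we would have $K\equiv1$. Put $\delta T=T_k-T_l$ and $Z=\varphi_k\bar\partial\varphi_l-\varphi_l\bar\partial\varphi_k$. Equation (11) gives

$$\partial K=2\,\delta T\,Z,\qquad\partial\bar\partial K=-2|\delta T|^2\varphi_k\varphi_l .\tag{15}$$

Combining this with Eq. (12), we obtain

$$|\nabla K|\le4|\delta T|\,(|\varphi_k|+|\varphi_l|).\tag{16}$$

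Since $\delta T$ has only simple poles, all real, this gradient is bounded. Hence $K$ is continuous up to the real axis, where it equals 1.

We also need $K$ in the region where $g^\pm$ are close to $\pm h$. With $\alpha=\arg f_n$,

$$\varphi_n=\frac{\sin\alpha}{|g^+-g^-|},\qquad\partial\varphi_n=\frac{g^+e^{i\alpha}-g^-e^{-i\alpha}}{2i\,|g^+-g^-|},\qquad\partial\bar\partial\varphi_n=\frac{{\rm Im}\,(g^+\overline{g^-}e^{i\alpha})}{|g^+-g^-|}.$$

Consequently, if $|g^\pm\mp h|\le\eta h$ for both states, then

$$K=\cos(\arg\rho)+O(\eta),\qquad\rho=f_k/f_l .\tag{17}$$

We fix an absolute constant $\eta\le1/4$ for which this error is at most $1/4$. The function $\rho$ is rational. If $M_k=M_l$, then $\rho\to1$ and $K\to1$ at infinity.

We now show that *if $k\ne l$ and $M_k=M_l$, then*

$$\min_{y>0}K\le-1 .\tag{18}$$

Near a regular point of the real axis, Eq. (15) gives $K=1-\frac23\delta T(x)^2y^4+O(y^5)$. Since $\delta T\not\equiv0$, the function $K$ has a minimum smaller than 1 at an interior point $u_*$. Suppose that $|K(u_*)|<1$. There are three cases.

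1. $Z(u_*)\ne0$.

2. $Z(u_*)=0$, but one of the functions, say $\varphi_k$, is nonzero at $u_*$. Then $\varphi_l-\lambda\varphi_k$ vanishes there together with its gradient, for some real $\lambda$. The quadratic form in Eq. (11), evaluated on this combination, gives $1-2\lambda K+\lambda^2=0$. This is impossible for $|K|<1$.

3. $\varphi_k=\varphi_l=0$ at $u_*$. Their gradients are then unit vectors with scalar product $K$, and so are not parallel. To first order $Z=(\partial\varphi_k\bar\partial\varphi_l-\partial\varphi_l\bar\partial\varphi_k)(u-u_*)$, with a nonzero coefficient.

In cases 1 and 3 we have $\partial K=c\,(u-u_*)^m[1+O(|u-u_*|)]$, with $c\ne0$ and $m\ge0$. The leading term of $K-K(u_*)$ is then $2\,{\rm Re}\,[c(u-u_*)^{m+1}]/(m+1)$, which takes negative values. This contradicts the minimum and proves Eq. (18).

### B. Location of the difference between two eigenstates

Call a point $u_0$ of the upper half-plane *perturbed* if $|T_k(u_0)-h^2|>\eta h^2$ or $|T_l(u_0)-h^2|>\eta h^2$. Its *shadow* is the triangle $|x-x_0|\le y_0-y$, $y>0$.

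We claim that *if $k\ne l$ and $M_k=M_l$, then $K<1/2$ somewhere in the shadow of a perturbed point.*

Let $u$ lie in no such shadow. Then $|T-h^2|\le\eta h^2$ for both states on the rays from $u$ in the directions $e^{3\pi i/4}$ and $e^{\pi i/4}$. Follow $\delta=g^+-h$ inward along the first ray, starting from $\delta=0$ at infinity. The equation $\delta'=T-h^2-2h\delta-\delta^2$ shows that $|\delta|$ grows per unit length at a rate of at most $\eta h^2-\sqrt2\,h|\delta|+|\delta|^2$. This rate is negative at $|\delta|=\eta h$, so $|g^+(u)-h|\le\eta h$. The second ray gives $|g^-(u)+h|\le\eta h$ in the same way. Thus Eq. (17) holds at $u$.

Suppose that $K\ge1/2$ in all the shadows, and let $\mathcal O$ be the part of the half-plane outside the closure of their union. Then $K\ge1/2$ on the boundary of $\mathcal O$. Since $\rho'/\rho$ is bounded in $\mathcal O$, the function $\rho$ has no zeros or poles in its closure.

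By Eq. (17), ${\rm Re}\,\rho>0$ on the boundary. The same is true at infinity, and hence throughout $\mathcal O$ by the maximum principle. Equation (17) now gives $K\ge-1/4$ in $\mathcal O$. This contradicts Eq. (18) and proves the claim.

## V. Flip of the electron spin in a strong magnetic field

### A. Change of the conserved quantities

A pulse takes the unpolarized system from the eigenspace $n$ to the eigenspace $k$ with joint probability $\langle P_n\sigma_xP_k\sigma_x\rangle$. Let $k$ and $l$ be two independent outcomes for the same $n$. Each of the three labels, taken alone, has the distribution $\langle P_n\rangle$. We write $\mathbb E$ for the average over them. Our aim is to show that

$${\rm Prob}(k\ne l)\le C/\beta^2 .\tag{19}$$

Let $\mathbf b(u)=\sum_{j\ge1}\mathbf I_j/(u-\varepsilon_j)$, so that $H=hS_z+\mathbf S\cdot\mathbf b(0)$. Equation (6) gives

$$D(u)\equiv\sigma_x\hat T\sigma_x-\hat T+\frac{4H}{u}=\frac4u\big[\mathbf S\cdot\mathbf b(0)-S_zb_z(u)-S_yb_y(u)\big].\tag{20}$$

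The external field has dropped out of the right side, and Eq. (5) gives $\|D\|_p\le C_p(w+\Delta)/|u|$.

With $\xi_{nk}=T_k-T_n+4E_n/u$, we have $P_k\sigma_xDP_n=\xi_{nk}P_k\sigma_xP_n$. For nonnegative functions $Y_1(k)$ and $Y_2(l)$ it follows that

$$\mathbb E\big[|\xi_{nk}|^2Y_1Y_2\big]=\big\langle\hat Y_1\,\sigma_xD\,\tilde Y_2\,D^\dagger\sigma_x\big\rangle .$$

Here $\hat Y_1=\sum_kY_1(k)P_k$ and $\tilde Y_2=\sum_n\mathbb E[Y_2|n]P_n$. The conditional average does not increase any norm.

Now use $\delta T=\xi_{nk}-\xi_{nl}$ and Hölder's inequality. Let $Y\ge0$ depend on one of $k,l$, and let $A$ be the union of an event depending on $k$ and an event depending on $l$. Then

$$\mathbb E\big[|\delta T(u)|^2\,Y\,1_A\big]\le C\,\frac{(w+\Delta)^2}{|u|^2}\,\|Y\|_{5/4}\,{\rm Prob}(A)^{1/10}.\tag{21}$$

Apply the same reasoning to $\sigma_xF_z\sigma_x-F_z+2H/h=2\,\mathbf S\cdot\mathbf b(0)/h$. It gives $\mathbb E(M_k-M_l)^2\le C/\beta^2$. Since $M_k-M_l$ is an integer,

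$${\rm Prob}(M_k\ne M_l)\le C/\beta^2 .\tag{22}$$

Next we estimate the variation of $K$. Tile the upper half-plane by squares $Q=J\times[\ell,2\ell]$, where $J$ is a dyadic interval of length $\ell$. Denote the center by $u_Q$, and the concentric square of side $3\ell/2$ by $Q^*$. On $Q^*$ the distance to any real point varies by a bounded factor.

By Morrey's inequality [15], the oscillation of $K$ on $Q$ is at most $C\ell$ times the $2/5$ power of the mean of $|\nabla K|^{5/2}$. We insert Eq. (16). Because $\delta T$ is analytic, $\sup_Q|\delta T|^2$ is at most $C$ times the mean of $|\delta T|^2$ over $Q^*$. We then apply Eq. (21), taking for $Y$ the $4/5$ power of the mean of $|\varphi_k|^{5/2}$ or $|\varphi_l|^{5/2}$ over $Q$. With Eq. (13) this gives

$$\mathbb E\big[({\rm osc}_QK)^21_A\big]\le C\ell^2\Lambda(u_Q)^2\,{\rm Prob}(A)^{1/10},\qquad\Lambda=\frac{w+\Delta}{|u|(h+w_0)} .$$

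The column $J\times(0,2\ell]$ contains $2^m$ squares of side $2^{-m}\ell$ for each $m\ge0$. A vertical line meets one square of each size and ends at $K=1$. So $|1-K|$ in the column is at most $\sum_m[\sum_Q({\rm osc}_QK)^2]^{1/2}$, where the inner sum runs over the squares of the $m$-th size. The root mean square norms of these terms decrease as $2^{-m/2}$. Chebyshev's inequality gives

$${\rm Prob}\big(A,\text{ and }K<\tfrac12\text{ somewhere in the column}\big)\le C\ell^2\sup\Lambda^2\;{\rm Prob}(A)^{1/10},\tag{23}$$

with the supremum taken over the column.

### B. Probability of two different outcomes

It remains to find how often a point is perturbed. We subtract the electron pole from $\hat T$:

$$\hat r(u)=\hat T-h^2-\frac{2H}{u}-\frac{3}{4u^2}=2hb_z(u)+\mathbf b(u)^2-2\,\mathbf S\cdot\sum_{j\ge1}\frac{a_j\mathbf I_j}{u-\varepsilon_j}.$$

Since $|a_j|\le\sqrt2\,\Delta\le h$, Eq. (5) gives

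$$\|\hat r(u)-\hat r(v)\|_p\le C_p\,[h+w(u)+w(v)]\,d(u,v),\qquad d(u,v)^2=\sum_{j\ge1}\left|\frac1{u-\varepsilon_j}-\frac1{v-\varepsilon_j}\right|^2 .\tag{24}$$

On the imaginary axis $w\le C\Delta$, and $d(is,is')^2\le|\Gamma(s)-\Gamma(s')|$, where $\Gamma(s)=\sum_ja_j^2\arctan(|a_j|s)\le C\Delta^2$. Divide the range of $\Gamma$ into $2^m$ equal parts. The largest of the corresponding increments of the eigenvalue $r_k(is)$ has fourth-power norm at most $C2^{m/4}2^{-m/2}h\Delta$. Summing over $m$ and using $r_k(i\infty)=0$, we obtain $\|\sup_{s>0}|r_k(is)|\|_4\le Ch\Delta$.

We also have $\|H^2-h^2/4\|_2\le Ch\Delta$. Together with Eq. (22), these bounds show that, except with probability $C/\beta^2$,

$$M_k=M_l,\qquad|E_k|,|E_l|\le h,\qquad\sup_{s>0}|r_k(is)|,\ \sup_{s>0}|r_l(is)|\le\eta h^2/4 .\tag{25}$$

Choose a power of two $\ell_0\le C/h$ such that $2h/\ell_0+3/(4\ell_0^2)\le\eta h^2/4$. Suppose that Eq. (25) holds and $k\ne l$. By section IV B, $K<1/2$ somewhere in the shadow of a perturbed point $u_0$. We consider two cases.

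*The case $|u_0|\le\ell_0$.* The shadow lies in the two columns over $[-2\ell_0,0]$ and $[0,2\ell_0]$. For large $\beta$ these columns lie within $|u|\le\min_{j\ge1}|\varepsilon_j|/2$. There $w\le C\Delta$ and $|u|w_0\ge1$, so $\Lambda\le C\Delta$. By Eq. (23), with $A$ the certain event, this case has probability at most $C\ell_0^2\Delta^2\le C/\beta^2$.

*The case $|u_0|>\ell_0$.* Let $Q$ be a square containing $u_0$. By Eq. (25) and the choice of $\ell_0$, the following event $A_Q$ occurs: $\sup_{u\in Q}|r(u)-r(i|u_Q|)|>\eta h^2/2$ for $r=r_k$ or $r=r_l$. Define

$$d_*(u)^2=\sum_{j\ge1}\frac{|u|^2}{|u-\varepsilon_j|^2\,(|u|^2+\varepsilon_j^2)} .$$

For $u$ in $Q^*$ we have $d(u,i|u_Q|)\le Cd_*(u_Q)$ and $w(u)\le C[\Delta+d_*(u_Q)]$. Bounding the supremum over $Q$ by a mean over $Q^*$, and using Eq. (24) with $p=40$, we obtain

$${\rm Prob}(A_Q)\le C\min[1,d_*(u_Q)/h]^{40}.$$

The shadow of $u_0$ lies in five adjacent columns of width $\ell$. If $|u_Q|\ge10\ell$, then $\Lambda\le C/|u_Q|$ in these columns. By Eq. (23), the square $Q$ contributes a probability of at most

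$$C\,\frac{\ell^2}{|u_Q|^2}\,\min[1,d_*(u_Q)/h]^4 .$$

If $|u_Q|<10\ell$, then ${\rm Prob}(A_Q)$ itself obeys this bound. The sum over all squares is at most

$$C\int_{y>0}\frac{dx\,dy}{|u|^2}\,\min\Big[1,\frac{d_*(u)^2}{h^2}\Big]^2\le\frac{C}{\beta^2},\tag{26}$$

where the last inequality is derived in Appendix B. This proves Eq. (19).

### C. The frozen field Hamiltonian

Let $n'$ be the most probable outcome for a given $n$. A sum of squared probabilities does not exceed the largest of them, so

$$\sum_n\|(1-P_{n'})\sigma_xP_n\|_2^2={\rm Prob}(k\ne n')\le{\rm Prob}(k\ne l)\le C/\beta^2 .\tag{27}$$

This is the approximate symmetry described in the introduction.

Choose an orthonormal basis of common eigenvectors $|i\rangle$, with labels $n(i)$. Let $P_\uparrow$ be the projector on $S_z=1/2$. In each sector of fixed $F_z$, select the basis vectors of highest energy, as many as the rank of $P_\uparrow$ in that sector. Let $P_+$ be the projector on all the selected vectors.

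Among projectors $P$ with these ranks, $P_+$ maximizes $\langle HP\rangle$ and hence minimizes $\|H-h(P-\frac12)\|_2$. Comparison with $P_\uparrow$ gives

$$\|P_+-P_\uparrow\|_2\le2\|\mathbf S\cdot\mathbf b(0)\|_2/h\le C/\beta .$$

In each sector, the singular value decomposition of $P_\uparrow P_+$ pairs orthonormal bases of the two ranges, with overlaps $\cos\vartheta\ge0$. It defines an isometry $V$ from the range of $P_+$ onto that of $P_\uparrow$. Since $1-\cos\vartheta\le\sin^2\vartheta$,

$$\|(V-1)P_+\|_2\le\|P_+-P_\uparrow\|_2\le C/\beta .\tag{28}$$

Write $V|i\rangle=|\!\uparrow\rangle|\nu_i\rangle$. The dressed states $|\nu_i\rangle$ form an orthonormal basis of the nuclear space, and each has a definite $\sum_jI_{jz}$. We define

$$\Omega|\nu_i\rangle=\tfrac12\big(E_{n(i)}+E_{n(i)'}\big)|\nu_i\rangle,\qquad\omega|\nu_i\rangle=\big(E_{n(i)}-E_{n(i)'}\big)|\nu_i\rangle .\tag{29}$$

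Then $\Omega+\omega S_z$ has the eigenvalue $E_{n(i)}$ on $V|i\rangle$ and the eigenvalue $E_{n(i)'}$ on $\sigma_xV|i\rangle$.

For any vector $\chi$ and any $t$, the length of $(e^{-iHt}-e^{-iE_nt})\chi$ is at most twice the length of $(1-P_n)\chi$. We apply this to $V|i\rangle$ with the label $n(i)$, and to $\sigma_xV|i\rangle$ with the label $n(i)'$. Summing the squares gives

$$\big\|e^{-iHt}-e^{-i(\Omega+\omega S_z)t}\big\|_2^2\le12\,\|(V-1)P_+\|_2^2+8\,{\rm Prob}(k\ne n').$$

By Eqs. (27) and (28), the right side is at most $C/\beta^2$. This completes the proof of Eq. (3).

## VI. Discussion

Equation (3) does not say that the individual nuclei are at rest. The states $|\nu_i\rangle$ are in general entangled, and $\omega$ differs from $h+\sum_ja_jI_{jz}$. A nuclear state with a definite longitudinal field is therefore a superposition of many frequencies $\omega$, and its free induction signal can decay, as found in Refs. [2,5,6]. Equation (3) shows that, for the unpolarized ensemble, all of this dephasing is static broadening, up to the stated error.

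For a GaAs dot with $T_\Delta\approx1$ ns [1] and $|g_e|=0.44$, the field $\Delta_B$ is about 25 mT. The threshold of the earlier rigorous bound [4] is several tesla. Equation (4) replaces that threshold by a constant multiple of $\Delta_B$ and removes the restriction on time. We have not evaluated the constant, and we obtain no information for $B\lesssim\Delta_B$.

A nuclear Zeeman term $\omega_N\sum_jI_{jz}$ with a common frequency is covered by our result. It replaces $h$ by $h-\omega_N$ and adds $\omega_NF_z$, which commutes with both Hamiltonians in Eq. (3). The result thus applies directly to a single magnetic isotope with contact coupling.

Unequal Zeeman frequencies, quadrupole splittings, anisotropic coupling and the nuclear dipole-dipole interaction are not covered, since they destroy the conservation of the $H_j$. The first of these is known to cause echo decay in GaAs [6]. Equation (4) shows that any echo loss much larger than $(\Delta_B/B)^2$ requires a term absent from Eq. (1).

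In conclusion, we have shown that for $B\gg\Delta_B$ the contact hyperfine interaction acts on the electron as a static random field at all times, whatever the size and shape of the dot. It reduces the echo by at most a fraction of order $(\Delta_B/B)^2$, and sets no limit on the echo lifetime.

## Appendix A: Typical size of the operator $\hat\varphi$

Take two points $u',u''$ within a distance $y/4$ of $u$. By Eq. (10), $\langle\hat\varphi(u')\hat\varphi(u'')\rangle$ is $y'y''$ times an average over $\mathbf e'$ and $\mathbf e''$. The averaged quantity is a phase times a product of normalized characters,

$$\chi_j=\frac1{2I_j+1}\sum_{m=-I_j}^{I_j}e^{2im\gamma_j},\qquad\cos\gamma_j=\kappa\cos(\theta_j'-\theta_j'')+(1-\kappa)\cos(\theta_j'+\theta_j'').$$

Here $\kappa=(1+\mathbf e'\cdot\mathbf e'')/2$ is uniformly distributed on $[0,1]$. Pairing neighboring terms in the sum gives $|\chi_j|\le1-\frac23(1-|\cos\gamma_j|)\le\exp(-\frac13\sin^2\gamma_j)$. Moreover,

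$$\sin^2\gamma_j=\kappa^2\sin^2(\theta_j'-\theta_j'')+(1-\kappa)^2\sin^2(\theta_j'+\theta_j'')+2\kappa(1-\kappa)(\sin^2\theta_j'+\sin^2\theta_j'').$$

We use $\sum_j\sin^2\theta_j'=y'^2w_0(u')^2$ and integrate separately over $\kappa>1/2$ and $\kappa<1/2$. This gives

$$|\langle\hat\varphi(u')\hat\varphi(u'')\rangle|\le\frac{C}{w_0(u)^2}\sum_\pm\exp\Big[-\frac1{12}\sum_j\sin^2(\theta_j'\pm\theta_j'')\Big].\tag{A1}$$

For fixed $u'$, the product $|u''-\varepsilon_j|\sin(\theta_j'\pm\theta_j'')$ is an affine function of $(x'',y'')$ with a gradient of unit length. Each sum over $j$ in Eq. (A1) is therefore bounded below by a nonnegative quadratic polynomial whose second order part has trace at least $w_0^2/C$. We do the Gaussian integral along a coordinate that carries at least half of this trace. It follows that the mean of $\varphi_n$ over a disc of radius $R\le y/4$ about $u$ has second moment at most $C/(w_0^3R)$.

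If $|\varphi_n(u)|>\lambda$, then Eq. (12) gives $\lambda<y$ and $|\nabla\varphi_n|\le2$. The mean over the disc of radius $\lambda/4$ then exceeds $\lambda/2$ in modulus. Chebyshev's inequality yields

$${\rm Prob}(|\varphi_n(u)|>\lambda)\le C(\lambda w_0)^{-3}.$$

Hence $\|\hat\varphi\|_p\le C_p/w_0$ for every $p<3$. This proves Eq. (13) when $w_0\ge h$.

For $w_0<h$, Eq. (5) gives $\|\hat T-h^2\|_{20}\le Chw_0$. The event $|T_n|<h^2/2$ therefore has probability at most $C(w_0/h)^{20}$. Outside this event, $|\varphi_n|\le C/h$ by Eq. (12). Hölder's inequality now gives

$$\|\hat\varphi\|_{5/2}\le C/h+C\,\|\hat\varphi\|_{20/7}\,w_0/h\le C/h .$$

## Appendix B: The integral over the perturbed region

Put $\zeta=\ln u$ and $\zeta_j=\ln\varepsilon_j$, with ${\rm Im}\,\zeta_j=0$ or $\pi$. Then $dx\,dy/|u|^2=d^2\zeta$ and $|u-\varepsilon_j|^2\ge|u\varepsilon_j|\,|\zeta-\zeta_j|^2/C$. It follows that

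$$d_*^2\le C\sum_{j\ge1}\frac{a_j^2}{|\zeta-\zeta_j|^2}.$$

The $\zeta_j$ lie on two lines, which we can treat separately. Since $\sum_ja_j^2/h^2\le2/\beta^2$, Eq. (26) follows from the next inequality. For any measure $\mu$ of total mass $|\mu|$ on the real line,

$$\int_{y>0}\min(1,\mathcal U)^2\,dx\,dy\le C|\mu|,\qquad\mathcal U(x,y)=\int\frac{d\mu(s)}{(x-s)^2+y^2}.\tag{B1}$$

To prove it, let $q(x,y)=\mu([x-y,x+y])/y^2$. We bound the area of the set $q>\lambda$ by a covering argument of the type used in Ref. [16]. By Vitali's lemma, the intervals with $q>\lambda$ contain a disjoint family, of radii $y_i$, such that each of the intervals lies in the fivefold enlargement of a member of the family. The area is therefore at most $25\sum_iy_i^2\le25|\mu|/\lambda$. Integration over $\lambda$ gives $\int\min(1,q)^2dx\,dy\le50|\mu|$.

Finally, $\mathcal U(x,y)\le4\sum_{m\ge0}q(x,2^my)$. The $L^2$ norm of $\min[1,q(x,2^my)]$ is $2^{-m/2}$ times that of $\min(1,q)$. Summing over $m$ gives Eq. (B1).
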